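\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\dx{{\,dx}}
\newcommand\G{\mathcal{G}}
\newcommand\K{\mathcal{K}}
\newcommand\CC{\mathcal{C}}
\newcommand\Sol{\mathcal{S}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\V{\mathrm{V}}
\newcommand\W{\mathrm{W}}
\newcommand\E{\mathrm{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Stationary scattering for the NLS equation on metric graphs\\with localized nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
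We study the scattering of a monochromatic wave by a metric graph whose compact core carries a focusing power nonlinearity. We prove that a stationary scattering state exists for every frequency and every incident wave, however strong, if each cycle meets a half--line. The same holds for an arbitrary core if all the half--lines start from one vertex. The problem is not variational and in general its solutions satisfy no a priori bound. The proof rests on integer invariants that prevent connected sets of solutions from escaping to infinity. We also prove that every cycle causes multistability in the weakly nonlinear regime, and that on highly connected graphs every incident wave produces continua of states.
\end{abstract}

\section{Introduction}

This paper is about the existence and the multiplicity of \emph{stationary scattering states} for the NLS equation on a metric graph with a localized nonlinearity. We first describe the problem informally; precise definitions are in Section \ref{setting}.

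Let $\G$ be a connected metric graph made of a compact core $\K$ and of $N\ge1$ half--lines. Let $\kappa$ be the characteristic function of $\K$. Given $p>2$ and a wave number $k>0$, we consider complex solutions of
\begin{equation}\label{nls}
u''+k^2u+\kappa(x)|u|^{p-2}u=0
\end{equation}
with Kirchhoff conditions at the vertices. On the $j$-th half--line the equation is linear, so that
\begin{equation}\label{leads}
u(x)=a_je^{-ikx}+b_je^{ikx}.
\end{equation}
The \emph{incident amplitude} $a=(a_1,\dots,a_N)\in\C^N$ is prescribed. The outgoing amplitude $b$ is unknown, and so is the restriction of $u$ to $\K$.

This model of a nonlinear optical network is due to Gnutzmann, Smilansky and Derevyanko \cite{der}. They observed numerically that cycles produce very narrow resonances, near which one incident wave may give rise to several states (\emph{multistability}). A rigorous study was proposed by Noja \cite{noja}. Motivated by these works, Serra and Tentarelli \cite{ST} studied the $L^2$ solutions of the same model, the bound states, and found arbitrarily many of them at large mass when $p<6$. For the scattering problem itself two basic questions remain. Does a given incident wave produce a stationary state at all? Is the topology of the graph really responsible for multistability?

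Two difficulties arise as soon as $a$ is not small. First, the radiation condition is not self--adjoint, so the states are not critical points of an energy. Second, degree theory cannot be applied directly, because the states are in general \emph{not bounded a priori}. Conservation of flux controls $u$ on the half--lines, but a cycle can trap a wave of arbitrarily large amplitude. For instance, any solution on a loop that is odd with respect to its vertex, extended by zero, is a state with $a=0$.

Our approach is to bound \emph{connected sets} of states. On an interval this would follow from the invariance of the number of zeros. On a graph that number changes whenever a zero passes through a vertex. We count instead the crossings of a \emph{generic} level of $|u|$, separately on each group of edges that oscillate with about the same energy. At such a level the Kirchhoff condition can hold only if, within each group, as many edges go up as go down. The counts are therefore invariant, and this freezes the energy of every edge (Section \ref{connected}). Borsuk's theorem then gives our main result.

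\begin{theorem}\label{main}
Let $\G$ be a noncompact connected metric graph with nonempty compact core, and let $p>2$. Assume one of the following:
\begin{itemize}
\item[(a)] all the half--lines start from the same vertex;
\item[(b)] every cycle of $\G$ contains a vertex from which a half--line starts.
\end{itemize}
Then for every $k>0$ and every $a\in\C^N$ there exists a scattering state with wave number $k$ and incident amplitude $a$.
\end{theorem}

No restriction is placed on the size of $a$, on the edge lengths or on $k$. In particular $k^2$ may be an embedded eigenvalue of the linear problem. In case (a) the core is arbitrary. Case (b) covers all trees and all graphs with a half--line at each vertex.

To discuss multistability, define the threshold
\[
a_*(k)=\inf\{|a| : \text{at least two states have wave number $k$ and incident amplitude $a$}\}.
\]
A wave of amplitude $|a|$ undergoes a nonlinear phase shift of order $|a|^{p-2}/k$ per unit length. This ratio is thus the natural measure of the strength of the nonlinearity.

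\begin{theorem}\label{multi}
Let $p>2$, and let $\G$ be a noncompact connected metric graph with $m\ge1$ bounded edges.
\begin{itemize}
\item[(i)] If $\G$ is a tree with at most one terminal edge, there is $c>0$ such that the scattering state exists and is unique whenever $k\ge1$ and $|a|^{p-2}\le ck$.
\item[(ii)] If $\G$ contains a cycle, there are $C>0$ and a sequence $k_n\to\infty$ such that
\[
\frac{a_*(k_n)^{p-2}}{k_n}\le C\,k_n^{-(p-1)/m}.
\]
\end{itemize}
\end{theorem}

Hence, among graphs without terminal edges, multistability occurs at arbitrarily weak nonlinearity \emph{if and only if} there is a cycle, whatever the lengths. This is the phenomenon seen in \cite{der}. When the core has many cycles, uniqueness fails in a much stronger way.

\begin{theorem}\label{dense}
Let $p>2$. Assume that $\K$ has $d\ge2$ vertices and contains two edge--disjoint spanning subgraphs, both $4$--edge--connected. Then for every $k>0$ and every $a\in\C^N$ the set of scattering states contains manifolds of dimension at least $2d$, of arbitrarily large amplitude. All these states are totally reflected, that is, $b=-a$.
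\end{theorem}

The assumption holds for the complete graph on $d\ge9$ vertices, which contains four edge--disjoint Hamiltonian cycles. The edge lengths and the position of the half--lines are arbitrary.

\begin{remark}
For $a=0$, Theorem \ref{dense} gives complex bound states with negative Lagrange multiplier $\lambda=-k^2$, in the notation of \cite{ST}. Such bound states do not exist on trees with at most one terminal edge \cite{ST2}. The usual examples are supported on a cycle with commensurable edges. Here no arithmetic condition is needed.
\end{remark}

\begin{remark}\label{open}
One case of the existence problem is left open. It is that of a graph with half--lines at two or more vertices and with a cycle avoiding all these vertices, unless Theorem \ref{dense} applies. The reason is explained at the end of the paper. We also do not claim that the exponent in Theorem \ref{multi}(ii) is optimal, and we do not address dynamical stability.
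\end{remark}

The mathematical literature on this model has been concerned with bound states. Besides \cite{ST,ST2}, see \cite{T} for ground states, \cite{BCJS,CGJT} for the case $p>6$, and \cite{CDGJT} for a priori bounds on solutions with bounded Morse index. Narrow resonances of the linear problem are studied in \cite{GSS,CT}. The test function on a cycle that we use for Theorem \ref{multi}(ii) comes from that circle of ideas. We know of no earlier existence theorem for scattering states of arbitrary intensity on graphs with cycles.

The closest result we know concerns the nonlinear Helmholtz equation in Euclidean space. Chen, Ev\'equoz and Weth \cite{CEW} use degree theory to treat arbitrary incident waves when an a priori bound is available, as for linearly bounded or defocusing nonlinearities. For focusing powers they obtain a global branch, which is not known to reach every intensity.

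Finally, replacing a priori bounds by an oscillation count is a classical idea for superlinear equations on an interval; see Capietto, Mawhin and Zanolin \cite{CMZ}. What is new here is a count that survives the passage through the vertices.

\section{Functional setting}\label{setting}

All graphs are connected and have finitely many edges. Loops and multiple edges are allowed, and they count as cycles. A bounded edge $e$ is identified with $[0,\ell_e]$ and a half--line with $[0,+\infty)$. A \emph{terminal edge} is an edge with an endpoint of degree one. We write $\V$ for the set of vertices and $\E$ for the set of the $m$ bounded edges, which form $\K$.

The $j$-th half--line starts from the vertex $v_j$. We let $n_v$ be the number of half--lines at $v$, and we set
\[
\W=\{v\in\V:n_v\ge1\}.
\]
By $\partial u(v)$ we denote the sum of the outgoing derivatives of $u$ at $v$ along the \emph{bounded} edges. A loop contributes with both ends.

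\begin{definition}
Let $k>0$ and $a\in\C^N$. A continuous function $u:\G\to\C$ is a \emph{scattering state with wave number $k$ and incident amplitude $a$} if:
\begin{itemize}
\item[(i)] it solves \eqref{nls} on every edge;
\item[(ii)] at every vertex its outgoing derivatives, along all the edges, add up to zero;
\item[(iii)] it has the form \eqref{leads} on the half--lines, for some $b\in\C^N$.
\end{itemize}
\end{definition}

Continuity gives $b_j=u(v_j)-a_j$, so the half--lines can be eliminated. Set $\alpha_v=\sum_{j:\,v_j=v}a_j$. Scattering states correspond bijectively to the continuous functions on $\K$ such that
\begin{align}
u''+k^2u+|u|^{p-2}u&=0 &&\text{on every } e\in\E, \label{edge}\\
\partial u(v)&=-ik\,(n_vu(v)-2\alpha_v) &&\text{for every } v\in\V. \label{vertex}
\end{align}
Equivalently, $u\in H^1(\K;\C)$ and, for every $\varphi\in H^1(\K;\C)$,
\begin{equation}\label{weak}
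\int_\K\bigl(u'\bar\varphi'-k^2u\bar\varphi-|u|^{p-2}u\bar\varphi\bigr)\dx
-ik\sum_{v}\bigl(n_vu(v)-2\alpha_v\bigr)\bar\varphi(v)=0 .
\end{equation}
Taking $\varphi=u$ and the imaginary part, we find $\sum_v n_v|u(v)|^2=2\re\sum_v\alpha_v\bar u(v)$. This says that $|b|=|a|$. Consequently
\begin{equation}\label{flux}
|u|\le2|a|\quad\text{and}\quad|u'|\le2k|a|\qquad\text{on every half--line.}
\end{equation}

We will use twice the following standard fact from topology. In a compact metric space, a connected component that is disjoint from a closed set $Z$ is contained in an open and closed set disjoint from $Z$. It has the following consequence.

\begin{lemma}\label{bump}
Let $F$ be a compact proper subset of a connected metric space. Then every component of $F$ meets the boundary of $F$.
\end{lemma}

\begin{proof}
Otherwise some nonempty set, open and closed in $F$, would miss the boundary of $F$. It would then be open and closed in the whole space.
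\end{proof}

The next lemma is a variant of the continuation theorem of Rabinowitz \cite{Rab71}. We include the proof because we do not assume that $0$ is an isolated solution.

\begin{lemma}\label{degree}
Let $H$ be a real Banach space, let $g\in H$, and let $T:H\to H$ be continuous, compact and odd. Then the component of $(0,0)$ in
\[
\Sigma=\{(t,u)\in\R\times H: u=T(u)+tg\}
\]
is unbounded. It is also symmetric with respect to the origin.
\end{lemma}

\begin{proof}
Symmetry is clear. Suppose that the component lies in the interior of a closed ball $B$ centered at the origin. The set $\Sigma\cap B$ is compact, so it has an open and closed subset $\Sigma_0$ that contains $(0,0)$ and misses $\partial B$. Replacing $\Sigma_0$ by $\Sigma_0\cap(-\Sigma_0)$, we may take it symmetric.

A small neighborhood $O$ of $\Sigma_0$ is open, bounded and symmetric, and $\partial O\cap\Sigma=\emptyset$. Hence the Leray--Schauder degree of $u\mapsto u-T(u)-tg$ on the slice $O_t$ does not depend on $t$. It vanishes for large $t$. At $t=0$ it is odd, by Borsuk's theorem \cite[\S8]{Deimling}. This is a contradiction.
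\end{proof}

\section{Some properties of the solutions on an edge}\label{edges}

For $\sigma\ge0$, the complex solutions of
\begin{equation}\label{ode}
w''+\sigma w+|w|^{p-2}w=0
\end{equation}
are globally defined. They conserve the \emph{energy} and the \emph{current}
\[
h=\frac12|w'|^2+\frac\sigma2|w|^2+\frac1p|w|^p,\qquad J=\im(\bar ww').
\]
Where $w\ne0$ we have
\begin{equation}\label{radial}
\bigl(|w|'\bigr)^2=2h-\frac2p|w|^p-\sigma|w|^2-\frac{J^2}{|w|^2}.
\end{equation}
If $J=0$, the initial data are linearly dependent over $\R$, so $w$ is a constant multiple of a real solution.

Nonzero real solutions are periodic. When $\sigma=0$, scaling shows that the distance between two consecutive zeros is
\begin{equation}\label{period}
\tau(h)=\tau(1)\,h^{-\frac{p-2}{2p}},
\end{equation}
a strictly decreasing function of $h$.

\begin{lemma}\label{count}
Let $w_\nu$ solve \eqref{ode} with $\sigma=\sigma_\nu\to0$, with energy $h_\nu\to h$ and with current $J_\nu\to0$. Let $0<\rho^p/p<h$ and $L_\nu\to\infty$. Then the number of points of $[0,L_\nu]$ at which $|w_\nu|=\rho$ is
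\[
\Bigl(\frac2{\tau(h)}+o(1)\Bigr)L_\nu .
\]
\end{lemma}

\begin{proof}
Take any sequence $x_\nu\in\R$. A subsequence of $w_\nu(x_\nu+\cdot)$ converges in $C^1_{loc}$ to a solution with $\sigma=0$, energy $h$ and zero current. The modulus of the limit has period $\tau(h)$, and it crosses the level $\rho$ transversally, twice per period.

Therefore, for each fixed $q\in\N$ and all large $\nu$, every interval of length $q\tau(h)$ contains between $2q-2$ and $2q+2$ points at which $|w_\nu|=\rho$. Divide $[0,L_\nu]$ into such intervals, let $\nu\to\infty$, and then let $q\to\infty$.
\end{proof}

\begin{lemma}\label{modes}
Fix $k,\ell>0$. For every large $n\in\N$ there is a real solution $\phi_n$ of \eqref{edge} on $[0,\ell]$ such that
\[
\phi_n(0)=\phi_n(\ell)=0,\qquad\phi_n'(0)=P_n>0,\qquad\phi_n'(\ell)=(-1)^nP_n .
\]
Moreover $P_n\to\infty$ and $P_{n+1}/P_n\to1$.
\end{lemma}

\begin{proof}
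Consider the solution with $\phi(0)=0$ and $\phi'(0)=P$. The distance between its consecutive zeros is a continuous function of $P$. By scaling and \eqref{period}, it is asymptotic to $cP^{-(p-2)/p}$ as $P\to\infty$, for some $c>0$. Choose $P_n\ge1$ so that this distance equals $\ell/n$. Then $P_n\sim(cn/\ell)^{p/(p-2)}$.
\end{proof}

\section{Connected sets of solutions}\label{connected}

This section contains our substitute for an a priori bound. Fix $k>0$. For $R>0$, let $\Sol_R$ be the set of all $u\in H^1(\K;\C)$ that solve \eqref{edge} and satisfy
\begin{equation}\label{sr}
\partial u(v)=0\quad\text{for }v\notin\W,\qquad\qquad|u(v)|\le R\quad\text{for }v\in\W .
\end{equation}
Let $h_e(u)$ be the energy of $u$ on the edge $e$, and let $h(u)=(h_e(u))_{e\in\E}$. We use the maximum norm on $\R^\E$.

The set $\Sol_R$ is closed, and on it convergence in $H^1$ is equivalent to $C^1$ convergence on each edge. In particular $h$ is continuous. By the Ascoli--Arzel\`a theorem, the sets $\{u\in\Sol_R:|h(u)|\le c\}$ are compact.

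\begin{proposition}\label{key}
Let $\CC$ be a connected subset of $\Sol_R$. Assume either that all the elements of $\CC$ are real, or that every cycle contains a vertex of $\W$. Then $\CC$ is bounded.
\end{proposition}

\begin{proof}
We may assume that $\CC$ is closed. Suppose that it is unbounded, so that $|h|$ is unbounded on $\CC$, and fix $u_0\in\CC$.

\medskip
\emph{Step 1: rescaling.} For large $\nu\in\N$, let $\CC_\nu$ be the component of $u_0$ in $\CC\cap\{|h|\le\nu\}$. It is compact. By Lemma \ref{bump} it contains a point at which $|h|=\nu$. Along a subsequence, the compact sets $h(\CC_\nu)/\nu$ converge in the Hausdorff distance to a set $X\subset[0,1]^\E$. This set contains a point of norm one.

To $u\in\CC_\nu$ we associate the function
\[
w(x)=\nu^{-1/p}u(x/\Lambda_\nu),\qquad\Lambda_\nu=\nu^{\frac{p-2}{2p}},
\]
defined on the graph with edge lengths $\Lambda_\nu\ell_e$. On each edge it solves \eqref{ode} with $\sigma=k^2\Lambda_\nu^{-2}\to0$, and its energy is $h_e(u)/\nu\le1$. Moreover
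\begin{equation}\label{small}
|w(v)|\le R\nu^{-1/p}\qquad\text{for }v\in\W .
\end{equation}

We claim that the currents $J_e$ of $w$ tend to zero, uniformly for $u\in\CC_\nu$. For real solutions they vanish identically. In the other case, \eqref{small} and $|w'|\le\sqrt2$ prove the claim on the edges that have an endpoint in $\W$. The remaining edges form a forest. At each vertex of this forest the outgoing currents add up to zero, by \eqref{sr}. Removing the leaves of the forest one at a time, we obtain the claim on all the edges.

\medskip
\emph{Step 2: choice of a point and of a level.} Choose $h^0\in X$ such that the set $\{0\}\cup\{h^0_e:e\in\E\}$ has the largest possible number of elements. Write this set as
\[
0<\eta_1<\dots<\eta_r,
\]
and note that $r\ge1$. Let $\E_i=\{e:h_e^0=\eta_i\}$.

The functions $s\mapsto\sqrt{\eta_i-s}$ are analytic on $(0,\eta_1)$. They are linearly independent, since their branch points are distinct. A nontrivial linear combination of them thus has only isolated zeros. Hence we can fix $\rho>0$, with $\rho^p/p<\eta_1$, such that the numbers
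\[
\omega_i=\sqrt{2\eta_i-2\rho^p/p}
\]
are linearly independent over $\Z$. Let
\[
\omega=\min\Bigl\{\Bigl|\sum_iz_i\omega_i\Bigr|: z\in\Z^r,\ 0<\sum_i|z_i|\le2m\Bigr\}>0 .
\]
In particular $\omega\le\omega_i$ for every $i$.

Now fix $\delta>0$ with the following three properties:
\begin{itemize}
\item $\delta<\rho^p/p<\eta_1-\delta$;
\item $3\delta$ is smaller than all the gaps between $0,\eta_1,\dots,\eta_r$;
\item $\bigl|\sqrt{2\eta-2\rho^p/p}-\omega_i\bigr|\le\omega/(8m)$ whenever $|\eta-\eta_i|\le\delta$.
\end{itemize}
Define
\[
F_\nu=\{u\in\CC_\nu:|h(u)/\nu-h^0|\le\delta\}.
\]

\emph{Step 3: the invariants.} Let $\nu$ be large and let $u\in F_\nu$. On an edge with $h^0_e=0$ we have $|w|^p/p\le\delta$, so $|w|<\rho$ there. On an edge of $\E_i$, identity \eqref{radial} and Step 1 give
\begin{equation}\label{slope}
\Bigl|\,\bigl||w|'\bigr|-\omega_i\Bigr|\le\frac{\omega}{4m}\qquad\text{at every point where }|w|=\rho .
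\end{equation}
Thus all the crossings of the level $\rho$ are transversal.

Let $\mathcal N_i(u)$ be the number of interior points of the edges of $\E_i$ at which $|w|=\rho$, plus one half of the number of ends of these edges at which $|w|=\rho$. We claim that
\begin{equation}\label{locconst}
\mathcal N_i\ \text{ is locally constant on }F_\nu .
\end{equation}

Interior crossings persist under small $C^1$ perturbations, and no new ones appear away from the existing crossings. So we only have to examine a vertex $v$ with $|w(v)|=\rho$. By \eqref{small}, $v\notin\W$. Also, every edge at $v$ belongs to some $\E_i$.

Among the ends of edges of $\E_i$ that meet at $v$, let $z_i^+$ be the number of those along which $|w|$ increases as one leaves $v$. Let $z_i^-$ be the number of those along which it decreases. The outgoing derivatives of $|w|$ at $v$ add up to
\[
\rho^{-1}\re\bigl(\bar w(v)\,\partial w(v)\bigr)=0 .
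\]
There are at most $2m$ of them, so \eqref{slope} yields
\[
\Bigl|\sum_i(z_i^+-z_i^-)\,\omega_i\Bigr|\le\frac\omega2 .
\]
By the definition of $\omega$, this forces $z_i^+=z_i^-$ for \emph{each} $i$.

Let now $\tilde u\in F_\nu$ be close to $u$, with rescaling $\tilde w$. The contribution of a small neighborhood of $v$ to $\mathcal N_i(\tilde u)$ is
\[
z_i^+\ \text{ if }|\tilde w(v)|<\rho,\qquad
z_i^-\ \text{ if }|\tilde w(v)|>\rho,\qquad
\tfrac12(z_i^++z_i^-)\ \text{ if }|\tilde w(v)|=\rho .
\]
These three numbers coincide, which proves \eqref{locconst}.

\medskip
\emph{Step 4: conclusion.} Take $u_\nu\in\CC_\nu$ with $h(u_\nu)/\nu\to h^0$. For large $\nu$ we have $u_\nu\in F_\nu$, while $u_0\notin F_\nu$ because $h(u_0)/\nu\to0$. We apply Lemma \ref{bump} in the connected space $\CC_\nu$. The component of $u_\nu$ in $F_\nu$ then contains a function $\tilde u_\nu$ with $|h(\tilde u_\nu)/\nu-h^0|=\delta$. Along a subsequence,
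\[
h(\tilde u_\nu)/\nu\to h^1\in X,\qquad|h^1-h^0|=\delta .
\]

By the choice of $\delta$, entries that are distinct in $h^0$ are distinct in $h^1$, and positive entries stay positive. The maximality of $h^0$ then shows that $h^1_e=0$ whenever $h^0_e=0$, and that $h^1_e$ takes a single value $\eta_i'$ on each $\E_i$.

By \eqref{locconst}, $\mathcal N_i(u_\nu)=\mathcal N_i(\tilde u_\nu)$. We divide by $\Lambda_\nu$ and apply Lemma \ref{count} on each edge, obtaining
\[
\frac2{\tau(\eta_i)}\sum_{e\in\E_i}\ell_e=\frac2{\tau(\eta'_i)}\sum_{e\in\E_i}\ell_e .
\]
Since $\tau$ is strictly monotone, $\eta_i'=\eta_i$ for all $i$. Hence $h^1=h^0$, which contradicts $|h^1-h^0|=\delta$.
\end{proof}

\section{Proof of the main results}\label{proofs}

We begin with existence.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (b). We regard $H=H^1(\K;\C)$ as a real Hilbert space, with scalar product $\langle u,\varphi\rangle=\re\int_\K(u'\bar\varphi'+u\bar\varphi)\dx$. Define $T:H\to H$ and $g\in H$ by
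\begin{align*}
\langle T(u),\varphi\rangle&=\re\Bigl[\int_\K\bigl(k^2+1+|u|^{p-2}\bigr)u\bar\varphi\dx+ik\sum_vn_vu(v)\bar\varphi(v)\Bigr],\\
\langle g,\varphi\rangle&=\re\Bigl[-2ik\sum_v\alpha_v\bar\varphi(v)\Bigr].
\end{align*}
The map $T$ is odd and continuous. It is compact because $H$ embeds compactly in $C(\K)$. By \eqref{weak}, the equation $u=T(u)+tg$ says that $u$ is a state with incident amplitude $ta$.

Let $\Gamma$ be the unbounded component given by Lemma \ref{degree}. Suppose that $t$ is bounded on $\Gamma$. By \eqref{flux}, the projection of $\Gamma$ onto $H$ is then an unbounded connected subset of some $\Sol_R$. This contradicts Proposition \ref{key}. Since $\Gamma$ is connected and symmetric, $t$ takes every real value on it, and $t=1$ gives the required state.

Assume now (a), and let $\W=\{v\}$. Here we work in $H=H^1(\K;\R)$. We drop the vertex term from $T$, and we define $g$ by $\langle g,\varphi\rangle=\varphi(v)$. The solutions of $u=T(u)+tg$ are the real solutions of \eqref{edge} with $\partial u(v)=-t$ and with $\partial u=0$ at the other vertices. Each of them satisfies \eqref{vertex} with $\alpha_v$ replaced by
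\[
\beta(t,u)=\frac12\Bigl(n_vu(v)+\frac{it}k\Bigr).
\]
Let $\Gamma$ be as in Lemma \ref{degree}. If $|\beta|$ were bounded on $\Gamma$, both $t$ and $u(v)$ would be bounded. This would again contradict Proposition \ref{key}. Hence $|\beta|$ takes every value in $[0,\infty)$ on $\Gamma$. We choose a point with $|\beta|=|\alpha_v|$, and we multiply $u$ by the unimodular constant that turns $\beta$ into $\alpha_v$.
\end{proof}

In the proof of Theorem \ref{multi}, the letters $c$ and $C$ denote positive constants that depend only on $\G$ and $p$.

\begin{proof}[Proof of Theorem \ref{multi}(i)]
Existence follows from Theorem \ref{main}. Root the tree at its vertex of degree one, if there is one, and at any vertex otherwise. At a vertex $v$ other than the root, let $e_v$ be the edge that points to the root. There is at least one more edge at $v$. By continuity and the Kirchhoff condition, the Cauchy data at $v$ on $e_v$ are controlled by those on the other edges at $v$. We can therefore propagate estimates from the half--lines to all of $\K$, starting from the vertices farthest from the root.

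Let $k\ge1$ and $|a|^{p-2}\le k$. If $|u|+|u'|/k\le C|a|$ at one end of an edge, the energy of that edge is at most $Ck^2|a|^2$. The same bound then holds on the whole edge, with a larger constant. Starting from \eqref{flux}, we find that every state satisfies $\|u\|_\infty\le C|a|$.

Let $z$ be the difference of two states. On $\K$ we have
\[
|z''+k^2z|\le C|a|^{p-2}|z|\le Ck|z| ,
\]
and on the $j$-th half--line $z=z(v_j)e^{ikx}$. We apply Gronwall's lemma to $(z,z'/k)$ on each edge and propagate as before. This gives
\[
\|z\|_\infty^2\le C\sum_vn_v|z(v)|^2 .
\]
On the other hand, we may subtract the two identities \eqref{weak}, choose $\varphi=z$ and take the imaginary part. This gives
\[
k\sum_vn_v|z(v)|^2\le C|a|^{p-2}\|z\|_\infty^2 .
\]
Hence $z=0$ when $|a|^{p-2}/k$ is small enough.
\end{proof}

For the second part we take $k$ slightly below a wave number at which all the edges are almost resonant. Precisely, for a small $\delta>0$ we require that
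\begin{equation}\label{detune}
k\ell_e+\theta_e\in2\pi\Z\quad\text{for some}\quad\theta_e\in[\tfrac12\delta\ell_e,\,2\delta\ell_e],\qquad\text{for every }e\in\E .
\end{equation}

\begin{lemma}\label{linear}
There is $\delta_0>0$ with the following property. Assume \eqref{detune} with $\delta\le\delta_0$, and let $\zeta\in\{1,i\}$, $f\in C(\K)$ and $g\in\C^\V$. Then the problem
\begin{equation}\label{lin}
-w''-k^2w=kf\ \text{ on every }e\in\E,\qquad\partial w(v)=-k\bigl(\zeta n_vw(v)-g_v\bigr)\ \text{ on }\V
\end{equation}
has a unique solution $w\in H^1(\K;\C)$, and
\begin{equation}\label{linest}
\|w\|_\infty\le C\Bigl(\frac{\|f\|_\infty}\delta+\frac{|g|}{\sqrt\delta}\Bigr),\qquad
\max_{v\in\V}|w(v)|\le C\bigl(\|f\|_\infty+|g|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By the Fredholm alternative it is enough to prove \eqref{linest} for any solution. Let $e^-$ and $e^+$ be the vertices of $e$ at $x=0$ and at $x=\ell_e$. Set
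\[
s_e=\frac{w_e'(0)}k,\qquad M=\max_v|w(v)|+\max_e|s_e|,\qquad D=\delta M+\|f\|_\infty+|g| .
\]
Variation of constants gives $\|w\|_\infty\le C(M+\|f\|_\infty)$. Together with \eqref{detune}, it also gives
\begin{align}
w(e^-)-w(e^+)&=\theta_es_e+O(\delta^2M+\|f\|_\infty),\label{grad}\\
w_e'(\ell_e)/k&=s_e+O(D).\nonumber
\end{align}
Let $S(v)=\sum_{e^-=v}s_e-\sum_{e^+=v}s_e$. The vertex conditions become
\[
S(v)=-\zeta n_vw(v)+O(D).
\]
Since $\sum_vS(v)=0$, we get $\sum_vn_vw(v)=O(D)$. By \eqref{grad} and connectedness, the values $w(v)$ differ from one another by $O(D)$. Therefore
\begin{equation}\label{vd}
w(v)=O(D),\qquad S(v)=O(D)\qquad\text{for every }v\in\V .
\end{equation}

We now multiply \eqref{grad} by $\bar s_e$ and sum over the edges:
\[
\sum_e\theta_e|s_e|^2=\sum_vw(v)\overline{S(v)}+O(\delta^2M^2+\|f\|_\infty M).
\]
With \eqref{detune} and \eqref{vd}, this yields
\[
\delta M^2\le C\bigl(\delta^2M^2+\|f\|_\infty^2+|g|^2+\|f\|_\infty M\bigr).
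\]
For small $\delta$ it follows that $M\le C(\|f\|_\infty/\delta+|g|/\sqrt\delta)$, which gives the first estimate. It also gives $D\le C(\|f\|_\infty+|g|)$, so the second estimate follows from \eqref{vd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}(ii)]
By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large integers $q$ such that
\[
\operatorname{dist}(q\ell_e,2\pi\Z)\le2\pi q^{-1/m}\qquad\text{for every }e\in\E .
\]
Set $\delta=4\pi q^{-1/m}/\min_e\ell_e$ and $k=q-\delta$. Then \eqref{detune} holds. From now on $q$ is large, and we write $r=\delta^{1/(p-2)}$. In terms of $w=k^{-1/(p-2)}u$, equation \eqref{edge} reads
\begin{equation}\label{scaled}
-w''-k^2w=k|w|^{p-2}w .
\end{equation}

\emph{Step 1: a large solution.} Let $A$ be the self--adjoint operator in $L^2(\K;\R)$ associated with the form
\[
Q(w)=\int_\K\bigl(|w'|^2-k^2w^2\bigr)\dx-k\sum_vn_vw(v)^2,\qquad w\in H^1(\K;\R).
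\]
Its vertex conditions are those of \eqref{lin} with $\zeta=1$ and $g=0$. It has compact resolvent, and it is invertible by Lemma \ref{linear}. Let $\lambda$ be its smallest positive eigenvalue. We claim that
\begin{equation}\label{eig}
\lambda\le25\,k\delta .
\end{equation}

Choose a cycle and orient its edges consistently. On each of them define
\[
\psi(x)=k_e^{-1}\sin(k_ex),\qquad k_e=k+\theta_e/\ell_e ,
\]
and let $\psi=0$ elsewhere. By \eqref{detune}, $\psi$ vanishes at all the vertices and has slope $1$ at both ends of each edge of the cycle. So $\psi$ lies in the domain of $A$. On $e$ we have $A\psi=(k_e^2-k^2)\psi$, and $k\delta\le k_e^2-k^2\le5k\delta$. Every eigenvalue $\mu$ of $A$ satisfies $\mu\le\mu^2/\lambda$. Hence
\[
k\delta\|\psi\|_2^2\le(A\psi,\psi)\le\lambda^{-1}\|A\psi\|_2^2\le25\lambda^{-1}k^2\delta^2\|\psi\|_2^2,
\]
which proves \eqref{eig}.

Consider the functional
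\[
I(w)=\frac1{2k}Q(w)-\frac1p\int_\K|w|^p\dx\qquad\text{on }H^1(\K;\R).
\]
Since $\K$ is compact and $p>2$, it satisfies the Palais--Smale condition. Let $Y$ be the finite dimensional space spanned by the negative eigenspaces of $A$ and by one eigenfunction for $\lambda$. The functional $I$ has three further properties:
\begin{itemize}
\item it is nonpositive on the negative spectral subspace of $A$;
\item it is bounded below by a positive constant on a small sphere of the positive spectral subspace;
\item it tends to $-\infty$ at infinity in $Y$.
\end{itemize}
Under these conditions, the linking theorem \cite[Theorem 5.3]{Rab} provides a critical point $w_1$ with $0<I(w_1)\le\max_YI$. By \eqref{eig} and H\"older's inequality,
\[
\Bigl(\frac12-\frac1p\Bigr)\|w_1\|_p^p=I(w_1)\le\max_{s\ge0}\Bigl(C\delta s^2-\frac{s^p}p\Bigr)\le Cr^p .
\]

On each edge, $w_1$ is either zero or a periodic real solution of \eqref{scaled}. In the second case its consecutive zeros are at distance at most $\pi/k$, and $|w_1|$ is concave between them. For large $k$ this gives $\|w_1\|_\infty\le C\|w_1\|_p\le Cr$.

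We now apply Lemma \ref{linear} with $\zeta=1$, $g=0$ and $f=|w_1|^{p-2}w_1$. The first estimate gives $\delta\le C\|w_1\|_\infty^{p-2}$, since $w_1\ne0$. The second bounds the values at the vertices. Thus
\begin{equation}\label{large}
\|w_1\|_\infty\ge c_1r,\qquad\max_v|w_1(v)|\le C\delta r ,
\end{equation}
where $c_1>0$ depends only on $\G$ and $p$.

Let $u_1=k^{1/(p-2)}w_1$ on $\K$, and extend it to the $j$-th half--line as $u_1(v_j)(\cos kx+\sin kx)$. The result is a scattering state with incident amplitude
\[
a_j=\frac{1+i}2\,u_1(v_j).
\]
By \eqref{large},
\begin{equation}\label{input}
|a|\le Ck^{1/(p-2)}\delta r,\qquad\text{that is,}\qquad|a|^{p-2}\le Ck\,\delta^{p-1}.
\end{equation}

\emph{Step 2: a small solution with the same incident amplitude.} Let $g_v=2ik^{-1/(p-2)}\alpha_v$, so that $|g|\le C\delta r$. For $w\in C(\K)$, let $\Phi(w)$ be the solution of \eqref{lin} with $\zeta=i$, with this $g$, and with $f=|w|^{p-2}w$. By \eqref{vertex}, the fixed points of $\Phi$ correspond to the states with incident amplitude $a$.

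By \eqref{linest}, on the ball $\|w\|_\infty\le\varepsilon r$ the map $\Phi$ has Lipschitz constant at most $C\varepsilon^{p-2}$, and $\|\Phi(0)\|_\infty\le C\sqrt\delta\,r$. Fix $\varepsilon<c_1$ so that the Lipschitz constant is at most $1/2$. For small $\delta$, $\Phi$ is then a contraction of the ball into itself. By \eqref{large}, its fixed point is different from $w_1$.

Thus $a_*(k)\le|a|$. Since $\delta\le Ck^{-1/m}$, the conclusion follows from \eqref{input}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We look for states that vanish at all the vertices. For these, $b=-a$, and \eqref{vertex} reduces to $\partial u(v)=2ik\alpha_v$.

Let $\E'$ and $\E''$ be the edge sets of the two subgraphs. We may discard their loops, and we set $u=0$ on all the other edges. Call \emph{odd} two chosen edges of $\E'$ and two chosen edges of $\E''$, and call \emph{even} all the other edges of $\E'\cup\E''$. Let $\mathbf 1_v$, $v\in\V$, be the canonical basis of $\R^\V$, and set
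\[
B_e=\mathbf 1_{e^-}-\mathbf 1_{e^+}\ \text{ if $e$ is even},\qquad
B_e=\mathbf 1_{e^-}+\mathbf 1_{e^+}\ \text{ if $e$ is odd}.
\]

The vectors $B_e$, $e\in\E'$, span $\R^\V$ even after any one of them is removed. Indeed, by $4$--edge--connectedness, the remaining even edges form a connected spanning subgraph. They therefore span the hyperplane of vectors with zero sum. At least one odd edge also remains, and its vector has sum $2$.

It follows that each $B_e$, $e\in\E'$, is a linear combination of the others. A generic linear relation among them thus has all its coefficients different from zero. The same is true of $\E''$. Hence there are nonzero numbers $Z_e$, real for $e\in\E'$ and purely imaginary for $e\in\E''$, such that $\sum_eZ_eB_e=0$.

For $\vartheta,y\in\R^{\E'\cup\E''}$ define
\[
\Psi(\vartheta,y)=\sum_ey_ee^{i\vartheta_e}Z_eB_e\in\C^\V .
\]
At the point $\vartheta=0$, $y=(1,\dots,1)$ we have $\Psi=0$, and the differential in $\vartheta$ is
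\[
\xi\mapsto\sum_ei\xi_eZ_eB_e .
\]
It is onto $\C^\V$, because the edges of $\E'$ generate $i\R^\V$ and those of $\E''$ generate $\R^\V$. By the implicit function theorem, for $y$ near $(1,\dots,1)$ and for small $\gamma\in\C^\V$, the solutions $\vartheta$ near $0$ of $\Psi(\vartheta,y)=\gamma$ form a nonempty manifold. Its dimension is $|\E'|+|\E''|-2d$. This is at least $2d$, since all the degrees in both subgraphs are at least $4$.

Let $L$ be large. On each edge $e\in\E'\cup\E''$, use Lemma \ref{modes} to choose a solution $\phi_e$ whose index $n$ has the same parity as $e$, in such a way that
\[
y_e:=\frac{\phi_e'(0)}{L|Z_e|}\to1\qquad\text{as }L\to\infty .
\]
Set
\[
u=e^{i\vartheta_e}\frac{Z_e}{|Z_e|}\,\phi_e\qquad\text{on }e .
\]
Then $u$ solves \eqref{edge}, it vanishes on $\V$, and $(\partial u(v))_{v\in\V}=L\,\Psi(\vartheta,y)$. So $u$ is a state with incident amplitude $a$ exactly when
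\[
\Psi(\vartheta,y)=\frac{2ik}{L}\,(\alpha_v)_{v\in\V}.
\]
For every large $L$ this equation has a manifold of solutions of dimension at least $2d$. Different values of $\vartheta$ near $0$ give different states, and their amplitudes tend to infinity with $L$.
\end{proof}

We close with two comments on Theorem \ref{main}. First, the half--lines enter its proof only through the bound on $u$ at the vertices of $\W$. A loss at a vertex $v$, modelled by replacing $n_v$ with $n_v+\gamma_v$ in \eqref{vertex}, where $\gamma_v>0$, gives a bound of the same kind. Hence, with the same proof, the theorem holds on \emph{every} graph as soon as each cycle contains a vertex with a half--line or with an arbitrarily small loss.

Second, assumptions (a) and (b) serve only to make the currents negligible in Step 1 of Proposition \ref{key}. A lossless cycle that avoids $\W$ may carry a large circulating current. On some of its edges $|u|$ may then be almost constant, and counting the crossings of a level gives no information there. This is the case left open in Remark \ref{open}.

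\end{document}
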